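\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ztr}{\ZZ_{\mathrm{tr}}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\motcomp}{\widehat{\mathcal{M}_\LL}}

\theoremstyle{plain}
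\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Motivic random variables with integral coefficients]{Motivic random variables with integral coefficients: Configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe showed that the cycle counts on the configuration spaces of a complex variety become independent binomial random variables in the Grothendieck ring of rational Hodge structures. For finer motivic measures his theorem assumes that symmetric powers stabilize. We prove it unconditionally, for every irreducible variety of positive dimension, in the weight completion of the Grothendieck ring of Chow motives with \emph{integer} coefficients. This ring remembers integral Hodge structures and torsion in cohomology. We also obtain an optimal error term for all irreducible representations at once. The main step is to prove the Vakil--Wood stabilization conjecture for symmetric powers in this ring.
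\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we lift the motivic stabilization theorem of Howe \cite{Howe} from rational to integral coefficients. Howe interprets character polynomials as random variables on the configuration spaces of a variety $Y$, and computes their limiting distribution in the Grothendieck ring of rational Hodge structures \cite[Theorem A]{Howe}. For a general motivic measure $\phi$ he obtains the same formulas under the hypothesis $\mathrm{MSSP}^*_\phi$ \cite[Theorem 5.2]{Howe}. This hypothesis, which goes back to a conjecture of Vakil--Wood \cite{VW}, asks that the normalized classes of the symmetric powers of $Y$ converge to a unit.

We prove the hypothesis for all irreducible $Y$ of positive dimension when $\phi$ is the measure of Gillet--Soul\'e \cite{GS} with values in integral Chow motives, completed by weight (Theorem \ref{thm:Sym}). The limit law follows (Theorem \ref{thm:Main}), together with a rate of convergence that is uniform in the representation and cannot be improved (Theorem~\ref{thm:Irred}). We compare these results with earlier work in Remarks \ref{rmk:Earlier}, \ref{rmk:Limits} and \ref{rmk:Strong}.

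\subsection{Integral stabilization of character polynomials}\label{subsec:Main}
Let $\Chow$ be the category of Chow motives over $\CC$ with integer coefficients, not necessarily effective, and let $K=K_0(\Chow)$. By \cite{GS}, there is a motivic measure $K_0(\Var/\CC)\rightarrow K$ sending a smooth projective variety to its motive. We write $[V]\in K$ for the class of a variety $V$, and $\LL=[\AA^1]$, which is a unit.

Let $W_w\subset K$ be the subgroup generated by the motives $N$ whose singular cohomology satisfies
\[ H^j(N,\ZZ)=0 \quad \textrm{for all } j>w. \]
We call this the \emph{weight filtration}. The completions of $K$ and $K\otimes\QQ$ are rings, denoted $\Kh$ and $\Kh_\QQ$, and we use the same notation $W_w$ for their filtrations. There are continuous ring maps
\[ \motcomp \rightarrow \Kh \rightarrow \widehat{K_0(\HS)}, \]
where $\motcomp$ is the dimension completion of $K_0(\Var/\CC)[\LL^{-1}]$ and $\HS$ is the category of polarizable rational Hodge structures.

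Let $Y$ be a variety. We write $\PConf^n(Y)\subset Y^n$ for the locus of distinct points and $\Conf^n(Y)=\PConf^n(Y)/S_n$. The permutation characters of the sets $S_n/S_\mu$, for $S_\mu$ the Young subgroup of a partition $\mu$ of $n$, form a $\ZZ$-basis of the virtual characters of $S_n$. Thus there is a unique additive map $f\mapsto [f]_n$ from virtual characters to $K$ with
\[ [\mathrm{Ind}_{S_\mu}^{S_n}1]_n=[\PConf^n(Y)/S_\mu]. \]
We extend it $\QQ$-linearly. Let $X_k$ be the class function counting $k$-cycles. For a character polynomial $p\in\QQ[X_1,X_2,\ldots]$, we put
\[ \EE_n[p]=\frac{[p]_n}{[\Conf^n(Y)]} \]
whenever the denominator is invertible. This is the expectation of \cite[Section 5]{Howe}, since the two agree on the basis of character polynomials attached to generalized configuration spaces. Finally, define $M_k=M_k([Y])\in K\otimes\QQ$ by
\[ Z_Y(t):=\sum_{n\geq0}[\Sym^nY]t^n=\prod_{k\geq1}(1-t^k)^{-M_k}, \]
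where $(1+t)^a$ always means $\sum_i\binom{a}{i}t^i$.

\begin{maintheorem}\label{thm:Main}
Let $Y/\CC$ be a quasi-projective variety of dimension $d\geq1$ with exactly one irreducible component of dimension $d$. Then $[\Conf^n(Y)]$ is invertible in $\Kh$ for every $n$. For every character polynomial $p$, the limit $\EE_\infty[p]=\lim_n\EE_n[p]$ exists in $\Kh_\QQ$, and, coefficient by coefficient,
\[ \EE_\infty\left[\prod_k(1+t_k)^{X_k}\right]=\prod_k\left(1+\frac{t_k}{1+\LL^{dk}}\right)^{M_k([Y])}. \]
In other words, the $X_k$ are asymptotically independent and binomial.
\end{maintheorem}

Mapping to rational Hodge structures recovers \cite[Theorem A]{Howe}. One can instead apply virtual Poincar\'e polynomials with coefficients in any field. One can also apply $N\mapsto H^j(N,\ZZ)$, with values in the Grothendieck group (for direct sums) of finitely generated abelian groups or of integral Hodge structures, as in Ekedahl \cite{Ekedahl}. All of these maps are continuous for the weight filtration.

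\begin{example}
We have $\EE_\infty[X_1]=[Y]/(1+\LL^d)$. So, for $Y$ smooth and projective of dimension $d$, the limiting mean of $X_1$ determines all the groups $H^j(Y,\ZZ)$. An Enriques surface and the blow-up of $\PP^2$ in nine points have the same limit law in rational Hodge structures. They have different limit laws in Theorem \ref{thm:Main}, because $H^3$ is $\ZZ/2$ for the first and $0$ for the second.
\end{example}

\begin{remark}\label{rmk:Earlier}
The point-counting form of the limit law is due to Chen \cite{Chen}. Bilu--Das--Howe \cite[Theorem B]{BDH} refined it to convergence of zeta functions in the Hadamard topology. For Chow motives with rational coefficients one can use the work of Getzler \cite{Getzler}, as observed in \cite[Appendix A]{Howe}. In each of these settings the invariant of $\Sym^nY$ is a formal symmetric power of the invariant of $Y$, which makes stabilization accessible. With integer coefficients one cannot average over $S_n$. Already for two points, the mod $2$ cohomology of the natural resolution of the symmetric square involves Steenrod operations \cite{Totaro}.
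\end{remark}

\begin{remark}\label{rmk:Limits}
The strongest statement one might hope for is Theorem \ref{thm:Main} with $\motcomp$ in place of $\Kh$. As the work of Litt \cite{Litt} leads one to expect, this is false: it fails for K3 surfaces, even after clearing denominators. The hypothesis on components is also necessary. We check both facts in Appendix \ref{app:Sharp}. We do not determine which individual varieties satisfy the limit law in $\motcomp$.
\end{remark}

\subsection{Integral stabilization of generalized configuration spaces}
For $\tau=(l_1,\ldots,l_m)$, let $\Conf^{\tau\cdot *^{n-|\tau|}}(Y)$ be the quotient of $\PConf^n(Y)$ by $S_{l_1}\times\cdots\times S_{l_m}\times S_{n-|\tau|}$.

\begin{maincorollary}\label{cor:Gen}
For $Y$ as in Theorem \ref{thm:Main}, the ratios
\[ [\Conf^{\tau\cdot *^{n-|\tau|}}(Y)]\,/\,[\Conf^n(Y)] \]
converge in $\Kh$. The image of the limit in $\Kh_\QQ$ is the coefficient of $t_1^{l_1}\cdots t_m^{l_m}$ in
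\[ \prod_k\left(1+\frac{t_1^k+\cdots+t_m^k}{1+\LL^{dk}}\right)^{M_k([Y])}. \]
\end{maincorollary}

\subsection{Uniform bounds for irreducible representations}
For a partition $\nu$, let $\chi_\nu$ be the character polynomial which, for every $n\geq|\nu|+\nu_1$, gives the irreducible character of $S_n$ indexed by $(n-|\nu|,\nu_1,\nu_2,\ldots)$; see \cite[I.7, Example 14]{Macdonald}. For such $n$, the expectation $\EE_n[\chi_\nu]$ is defined in $\Kh$.

\begin{maintheorem}\label{thm:Irred}
Let $Y$ be as in Theorem \ref{thm:Main}. For each partition $\nu$, the sequence $\EE_n[\chi_\nu]$ converges in $\Kh$, and for all $n\geq|\nu|+\nu_1$,
\[ \EE_n[\chi_\nu]\in W_{-|\nu|}\qquad\textrm{and}\qquad \EE_\infty[\chi_\nu]-\EE_n[\chi_\nu]\in W_{-(n-\nu_1+1)}. \]
For every $\nu\neq\emptyset$ and every such $n$, neither index can be lowered when $Y$ is a smooth projective curve of sufficiently large genus.
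\end{maintheorem}

Since $\nu_1\leq n/2$, the error has weight less than $-n/2$ for \emph{every} irreducible representation of $S_n$.

\begin{remark}\label{rmk:Strong}
The first bound is a quantitative form, in $\Kh$, of the ``dominance of small partitions'' introduced by Calleja--Hablicsek \cite{CH}. They prove that property in $\motcomp$ when the class of $Y$ is a monic polynomial in $\LL$. Our ring is coarser than theirs, but we need no assumption on the class of $Y$.
\end{remark}

\subsection{Integral stabilization of symmetric powers}
The results above rest on the following theorem, in which $\bM(V)$ is the Voevodsky motive of $V$ with integer coefficients.

\begin{maintheorem}\label{thm:Sym}
Let $n\geq1$.
\begin{enumerate}
\item Let $X/\CC$ be smooth, connected and projective, and let $x\in X$. The cone of the map $\bM(\Sym^{n-1}X)\rightarrow\bM(\Sym^nX)$ given by adding $x$ is an iterated extension of shifts of Chow motives whose integral homology vanishes in degrees less than $n$.
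\item For $Y$ as in Theorem \ref{thm:Main},
\[ \frac{[\Sym^nY]}{\LL^{nd}}-\frac{[\Sym^{n-1}Y]}{\LL^{(n-1)d}}\in W_{-n}. \]
\end{enumerate}
\end{maintheorem}

\subsection{Sketch of proof of Theorem \ref{thm:Sym}}
Let $\bS_n$ be the cone in (1). By a theorem of Steenrod, it has no singular homology below degree $n$. This alone does not control its class in $K$, because integral weight spectral sequences need not degenerate.

We compare $\bS_n$ with a motive $\bP_n$ made from configurations in a large affine space with labels in $X$. For Bondarko's weight structure, $\bS_n$ lies on one side because it comes from projective varieties, and $\bP_n$ lies on the other because it is a summand of the motive of a smooth variety. The cone of $\bP_n\rightarrow\bS_n$ is filtered by collision patterns in the affine space. A cluster of $k\geq2$ points contributes a Tate twist of degree $2(k-1)\geq k$, and the points that do not collide are handled by induction. So the cone is negligible. It follows that a single Chow motive approximates both $\bP_n$ and $\bS_n$, and for a Chow motive Steenrod's theorem is enough.

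Several ingredients are borrowed. The Tate twists come from the proof of a lemma of Totaro \cite[Lemma 4.4]{Gottsche}. The splitting of $\bP_n$ follows Dold \cite{Dold}, and the excision argument is modeled on the purity theorem of Morel--Voevodsky \cite{MV}. Voevodsky \cite{VoeEM} made a related study of the symmetric powers of Tate motives.

\subsection{Outline}
Section \ref{sec:Motives} recalls what we need about motives and proves the approximation lemma. Section \ref{sec:Twisted} introduces the motives attached to collision patterns. We prove Theorem \ref{thm:Sym} in Section \ref{sec:Sym}, and the remaining results in Section \ref{sec:Proofs}. Appendix \ref{app:Sharp} justifies Remark \ref{rmk:Limits}.

\subsection{Notation}
Varieties are reduced and quasi-projective over $\CC$, and may be reducible. For a multi-index $I$ we write $|I|$ for the sum of its entries, $t^I$ for the corresponding monomial, and $\Conf^I(Y)$ for the quotient of $\PConf^{|I|}(Y)$ by the corresponding Young subgroup. Our notation for symmetric functions is that of \cite{Macdonald}.

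\section{Motives and weight structures}\label{sec:Motives}
In this section, we collect standard facts about motives and deduce Lemma \ref{lem:Approx}.

\subsection{Voevodsky motives}
Let $\DM$ be the triangulated category of geometric motives over $\CC$ with integer coefficients, and let $\bL=\ZZ(1)[2]$. Every variety $V$, singular or not, has a motive $\bM(V)\in\DM$, given by the presheaf with transfers $\Ztr(V)$. For $D\subset V$ closed, $\bM(V,D)$ is the motive of $\Ztr(V)/\Ztr(D)$. Cones of maps induced by morphisms of varieties are formed on complexes of presheaves, so they are functorial. We use the following facts, of which (M1)--(M4) are in \cite[Sections 3 and 4]{VoeTri}.

\begin{itemize}
\item[(M1)] The functor $\bM$ is $\AA^1$-invariant and takes products to tensor products.
\item[(M2)] Let $f:V'\rightarrow V$ be a morphism, $D\subset V$ closed, and $D'=f^{-1}(D)$. If $f$ is proper and an isomorphism over $V\setminus D$, then $\bM(V',D')\cong\bM(V,D)$. If $f$ is \'etale and an isomorphism over $D$, then it identifies the cones of $\bM(V'\setminus D')\rightarrow\bM(V')$ and $\bM(V\setminus D)\rightarrow\bM(V)$.
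\item[(M3)] Let $V$ be smooth. For a vector bundle $E$ of rank $e$ on $V$, we have $\bM(\PP(E\oplus1),\PP(E))\cong\bM(V)\otimes\bL^e$. For $D\subset V$ smooth and closed of codimension $e$, the cone of $\bM(V\setminus D)\rightarrow\bM(V)$ is $\bM(D)\otimes\bL^e$.
\item[(M4)] The category $\DM$ has duals. Put $\bM^c(V)=\bM(\overline{V},\overline{V}\setminus V)$ for a compactification $\overline V$. If $V$ is smooth of pure dimension $e$, then $\bM(V)^\vee\cong\bM^c(V)\otimes\bL^{-e}$.
\item[(M5)] $\Chow$ is a full subcategory generating $\DM$, and $\mathrm{Hom}(N,N'[i])=0$ for $N,N'\in\Chow$ and $i>0$ \cite[Section 4]{VoeTri}. The map $K\rightarrow K_0(\DM)$ is an isomorphism \cite[Theorem 5.3.1]{Bondarko}, and it sends $[V]$ to $[\bM^c(V)]$.
\item[(M6)] There is an exact tensor functor $\DM\rightarrow D^b(\ZZ)$ sending $\bM(V)$ to the singular chains of $V(\CC)$. See \cite[Section 3.1]{LW} for smooth $V$; the general case follows by resolution of singularities and descent. We write $H_i(N)$ for the homology of the image of $N$.
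\end{itemize}

\subsection{Weight structures}
Let $\DM_{\leq0}$ (resp.\ $\DM_{\geq0}$) be the class of iterated extensions of objects $N[i]$ with $N\in\Chow$ and $i\leq0$ (resp.\ $i\geq0$). These classes form Bondarko's Chow weight structure \cite{Bondarko}. They are closed under direct summands, and their intersection is $\Chow$. By resolution of singularities, (M2) and (M3),
\[ \bM(V)\in\DM_{\leq0}\ \textrm{ for smooth } V,\qquad \bM^c(V)\in\DM_{\geq0}\ \textrm{ for all } V. \]

\begin{definition}
Let $\Chow^{m}$ be the category of Chow motives $N$ with $H_i(N)=0$ for $i<m$. Let $\Cc^m\subset\DM$ be the thick subcategory it generates.
\end{definition}

The K\"unneth formula gives $\Cc^a\otimes\Cc^b\subset\Cc^{a+b}$. We have $\bL\in\Cc^2$, and $\bM(V)\in\Cc^0$ for every variety $V$.

The weight structure restricts to a bounded weight structure on $\Cc^m$ with heart $\Chow^m$; see \cite[Theorem 4.3.2]{Bondarko} or \cite[Proposition 1.2.4(2),(8)]{BS}. Explicitly:
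\begin{itemize}
\item[(W1)] Every object of $\Cc^m$ is an iterated extension of objects $N[i]$ with $N\in\Chow^m$. For an object of $\Cc^m\cap\DM_{\geq0}$ one needs only $i\geq0$.
\item[(W2)] Every $C\in\Cc^m$ lies in a triangle $C'\rightarrow C\rightarrow C''[1]$ with $C'\in\Cc^m\cap\DM_{\leq0}$ and $C''\in\Cc^m\cap\DM_{\geq0}$.
\end{itemize}

\begin{lemma}\label{lem:Approx}
Let $P\rightarrow S$ be a morphism with $P\in\DM_{\leq0}$ and $S\in\DM_{\geq0}$. Suppose that its cone lies in $\Cc^m$ and that $H_i(S)=0$ for $i<m$. Then $P$ and $S$ lie in $\Cc^m$.
\end{lemma}
\begin{proof}
Decompose the cone $C$ as in (W2), and let $Q$ be the fiber of the composition $S\rightarrow C\rightarrow C''[1]$. By the octahedral axiom we have triangles
\[ P\rightarrow Q\rightarrow C'\qquad\textrm{and}\qquad C''\rightarrow Q\rightarrow S. \]
The first shows that $Q\in\DM_{\leq0}$ and the second that $Q\in\DM_{\geq0}$. So $Q$ is a Chow motive. By (W1), $H_i(C'')=0$ for $i<m$, so the second triangle gives $H_i(Q)=0$ for $i<m$. Thus $Q\in\Chow^m$, and the two triangles show that $P,S\in\Cc^m$.
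\end{proof}

\subsection{The weight filtration}
Since $H^j(N^\vee,\ZZ)=H_{-j}(N)$, the group $W_{-m}$ is generated by the duals of the objects of $\Chow^m$. Hence $W_aW_b\subset W_{a+b}$, and by (W1),
\begin{equation}\label{eqn:Dual}
C\in\Cc^m\quad\Longrightarrow\quad[C^\vee]\in W_{-m}.
\end{equation}
We have $\LL^j\in W_{2j}$ for all $j\in\ZZ$. Also $[V]\in W_{2\dim V}$, because $[V]$ is a combination of classes of smooth projective varieties of dimension at most $\dim V$.

\begin{definition}
A power series over $K$, in any number of variables, is \emph{tempered} if the coefficient of every monomial of degree $k$ lies in $W_{-k}$.
\end{definition}

The tempered series with constant term $1$ form a group under multiplication.

\section{Some twisted motives}\label{sec:Twisted}
In this section, we study motives of fiber bundles with compact supports along the fibers.

\subsection{Definition and estimates}
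Let $H$ be a finite group, $B$ a smooth variety with a free $H$-action, and $F$ any $H$-variety. Embed $F$ as an invariant open subset of a projective $H$-variety $\overline F$, with complement $\partial F$, and put
\[ \bM_H(B;F)=\bM\big((B\times\overline F)/H,\ (B\times\partial F)/H\big). \]
By (M2), this does not depend on $\overline F$. For $F'\subset F$ closed and invariant, the triple $\partial F\subset F'\cup\partial F\subset\overline F$ gives a triangle, natural in $B$,
\begin{equation}\label{eqn:Loc}
\bM_H(B;F')\rightarrow\bM_H(B;F)\rightarrow\bM_H(B;F\setminus F').
\end{equation}
By (M1) and (M2), we also have
\begin{equation}\label{eqn:Prod}
\bM_{H\times H'}(B\times B';F\times F')\cong\bM_{H}(B;F)\otimes\bM_{H'}(B';F').
\end{equation}

\begin{lemma}\label{lem:Twisted}\hfill
\begin{enumerate}
\item If $B^\circ\subset B$ is open and invariant, with complement of codimension at least $r$, then the cone of $\bM_H(B^\circ;F)\rightarrow\bM_H(B;F)$ lies in $\Cc^{2r}$.
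\item Suppose $F$ has a finite filtration by closed invariant subvarieties whose successive differences are total spaces of $H$-equivariant vector bundles of rank $e$. Then $\bM_H(B;F)\in\Cc^{2e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By equivariant resolution of singularities, $F$ shares a dense invariant open subset with a smooth projective $H$-variety. By (\ref{eqn:Loc}) and induction on $\dim F$, we may therefore assume that $F$ is smooth and projective. Then the map comes from an open immersion of smooth varieties whose complement has codimension at least $r$. Stratify the complement by smooth varieties and apply (M3).

(2) By (\ref{eqn:Loc}), we may assume that $F$ is an equivariant vector bundle on an $H$-variety $T$. We use induction on $\dim T$. Choose a smooth, dense, invariant, affine open subset $T^\circ\subset T$. Over $T^\circ$ the bundle is generated by a finite-dimensional invariant space of sections, so it is pulled back along an equivariant map to a Grassmannian. Compactify the graph of this map and resolve it equivariantly. This gives a smooth projective compactification of $T^\circ$ to which the bundle extends equivariantly.

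By (\ref{eqn:Loc}) and the inductive hypothesis, we may thus assume that $T$ is smooth and projective. Take $\overline F=\PP(F\oplus1)$. Because $H$ acts freely on $B$, the quotient $(B\times F)/H$ is a vector bundle on the smooth variety $(B\times T)/H$. So (M3) gives $\bM_H(B;F)\cong\bM((B\times T)/H)\otimes\bL^e$, which lies in $\Cc^{2e}$.
\end{proof}

\subsection{Clusters}\label{subsec:Clusters}
Fix a variety $U$ and an integer $r\geq1$. Let $\pi$ be a partition of the set $\{1,\ldots,n\}$ into $\ell$ blocks. Let $N_\pi\subset S_n$ be the stabilizer of $\pi$, let $S_\pi\subset N_\pi$ be the subgroup preserving each block, and let $A_\pi=N_\pi/S_\pi$. Let $R_\pi\subset\AA^n$ be the subspace, of dimension $n-\ell$, on which the coordinates in each block sum to zero. Put
\[ V_\pi=R_\pi^r\subset(\AA^r)^n,\qquad F_\pi=(U^n\times V_\pi)/S_\pi. \]
The group $A_\pi$ acts on $F_\pi$.

\begin{lemma}\label{lem:Cluster}
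For any smooth variety $B$ with a free action of $A_\pi$, we have $\bM_{A_\pi}(B;F_\pi)\in\Cc^{2(n-\ell)}$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:Twisted}(2) with $e=n-\ell$. Write $F_\pi=(T\times R_\pi)/S_\pi$, where
\[ T=U^n\times R_\pi^{r-1}\subset(U\times\AA^{r-1})^n. \]
For a refinement $\rho$ of $\pi$, let $T_\rho\subset T$ be the locus where two indices in the same block of $\pi$ have equal coordinates exactly when they lie in the same block of $\rho$. Every point of $T_\rho$ has stabilizer $S_\rho$ in $S_\pi$. For an $N_\pi$-orbit $\omega$ of refinements, put $T_\omega=\bigsqcup_{\rho\in\omega}T_\rho$. Listing the orbits by increasing number of blocks exhibits the $T_\omega$ as the successive differences of a closed invariant filtration of $T$.

The part of $F_\pi$ over $T_\omega/S_\pi$ is $E_\omega/S_\pi$, where
\[ E_\omega=\bigsqcup_{\rho\in\omega}T_\rho\times(R_\pi/S_\rho). \]
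The power sums of degrees $1,\ldots,|b|$ in each block $b$ of $\rho$ identify $\AA^n/S_\rho$ with a vector space. Inside it, $R_\pi/S_\rho$ is cut out by $\ell$ independent linear conditions on the power sums of degree one. Elements of $N_\pi$ simply permute power sums. So $E_\omega$ is an $N_\pi$-equivariant vector bundle of rank $n-\ell$ on $T_\omega$. The stabilizers in $S_\pi$ act trivially on its fibers, so it descends to an $A_\pi$-equivariant vector bundle $E_\omega/S_\pi$ on $T_\omega/S_\pi$.
\end{proof}

\section{Stabilization of symmetric powers}\label{sec:Sym}
In this section, we prove Theorem \ref{thm:Sym}. Fix a smooth connected projective variety $X$ of dimension $d$, a point $x\in X$, and an integer $r\geq1$. Put
\[ U=X\setminus\{x\},\qquad D_n=X^n\setminus U^n,\qquad B_n=\PConf^n(\AA^r). \]
We compare the two motives
\[ \bP_n=\bM_{S_n}(B_n;U^n),\qquad \bS_n=\bM(\Sym^nX,\Sym^{n-1}X)=\bM^c(\Sym^nU), \]
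with $\bP_0=\bS_0=\ZZ$. We have $\bS_n\in\DM_{\geq0}$. Since $X(\CC)$ is connected, Steenrod's stability theorem for symmetric products \cite[Section 22]{Steenrod} gives
\begin{equation}\label{eqn:Steenrod}
H_i(\bS_n)=H_i\big(\Sym^nX(\CC),\Sym^{n-1}X(\CC);\ZZ\big)=0\quad\textrm{for } i<n.
\end{equation}

\subsection{Labeled configurations}
Let $\Xc_n=(B_n\times X^n)/S_n$, the smooth variety of configurations in $\AA^r$ with labels in $X$. Let $\Dc_n=(B_n\times D_n)/S_n$, so that $\bP_n=\bM(\Xc_n,\Dc_n)$.

\begin{lemma}\label{lem:Split}
$\bP_n$ is a direct summand of $\bM(\Xc_n)$. In particular, $\bP_n\in\DM_{\leq0}$.
\end{lemma}
\begin{proof}
For $0\leq j\leq n$, consider the finite correspondence $\epsilon_j$ given by
\[ \Xc_n\leftarrow(B_n\times X^n)/(S_j\times S_{n-j})\rightarrow\Xc_n. \]
Here the left map is the finite \'etale projection, and the right map replaces the first $j$ labels by $x$. Put $\epsilon=\sum_j(-1)^j\epsilon_j$. Thus $\epsilon$ sends a labeled configuration to the signed sum, over all subsets $J$ of its points, of the configurations obtained by relabeling $J$ with $x$.

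If some point already has label $x$, then adding it to or removing it from $J$ cancels the terms in pairs. A finite correspondence from a smooth connected variety is determined by the zero-cycle it induces over the geometric generic point. Hence $\epsilon$ vanishes on $\Ztr(\Dc_n)$. On the other hand, $\epsilon_0$ is the identity, and $\epsilon_j$ has image in $\Ztr(\Dc_n)$ for $j>0$. So $\epsilon$ induces a section of $\Ztr(\Xc_n)\rightarrow\Ztr(\Xc_n)/\Ztr(\Dc_n)$.
\end{proof}

\subsection{The collision filtration}
For a subgroup $G\subset S_n$ and a $G$-variety $O$, put
\[ \bT_G(O)=\bM\big((O\times X^n)/G,\ (O\times D_n)/G\big). \]
For an invariant subvariety $O'\subset O$, let $\bT_G(O,O')$ be the cone of $\bT_G(O')\rightarrow\bT_G(O)$. Equivariant $\AA^1$-homotopies pass to quotients, so $\bT_G$ inverts equivariant $\AA^1$-homotopy equivalences.

Let $O_\ell\subset(\AA^r)^n$ be the open set of tuples with at least $\ell$ distinct entries. Then $O_n=B_n$, while $O_1=(\AA^r)^n$ is contracted by scaling. We obtain maps
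\begin{equation}\label{eqn:Tower}
\bP_n=\bT_{S_n}(O_n)\rightarrow\bT_{S_n}(O_{n-1})\rightarrow\cdots\rightarrow\bT_{S_n}(O_1)\cong\bS_n.
\end{equation}
We use the notation of Subsection \ref{subsec:Clusters}. Numbering the $\ell$ blocks of $\pi$ makes $A_\pi$ a subgroup of $S_\ell$, so that it acts freely on $B_\ell$.

\begin{lemma}\label{lem:Graded}
For $1\leq\ell<n$,
\[ \bT_{S_n}(O_\ell,O_{\ell+1})\cong\bigoplus_\pi\bM_{A_\pi}(B_\ell;F_\pi), \]
where $\pi$ runs over representatives of the $S_n$-orbits of set partitions with $\ell$ blocks.
\end{lemma}
\begin{proof}
Taking the center of mass of each block gives an $N_\pi$-equivariant identification $(\AA^r)^n=(\AA^r)^\ell\times V_\pi$. Write $\Delta_\pi=B_\ell\times\{0\}$. The variety $O_\ell\setminus O_{\ell+1}$ is the disjoint union of the $\Delta_\pi$ over all set partitions with $\ell$ blocks.

Let $\Omega_\pi\subset B_\ell\times V_\pi$ be the open set on which entries in different blocks are distinct. Then $\Omega_\pi\subset O_\ell$ and $\Omega_\pi\setminus O_{\ell+1}=\Delta_\pi$. The stabilizer in $S_n$ of any point of $\Omega_\pi$ lies in $S_\pi\subset N_\pi$. It follows that, for $Z=X^n$ and for $Z=D_n$, the map
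\[ \bigsqcup_\pi(\Omega_\pi\times Z)/N_\pi\rightarrow(O_\ell\times Z)/S_n \]
is \'etale, and is an isomorphism over the complement of $(O_{\ell+1}\times Z)/S_n$. By (M2),
\[ \bT_{S_n}(O_\ell,O_{\ell+1})\cong\bigoplus_\pi\bT_{N_\pi}(\Omega_\pi,\Omega_\pi\setminus\Delta_\pi). \]

Now $\Omega_\pi$ is an open neighborhood of $\Delta_\pi$ in $B_\ell\times\PP(V_\pi\oplus1)$. By (M2) again, we may replace it by this larger variety. There, the complement of $\Delta_\pi$ retracts equivariantly onto $B_\ell\times\PP(V_\pi)$ through the homotopy $[v:z]\mapsto[v:tz]$. So the summand indexed by $\pi$ is
\[ \bT_{N_\pi}\big(B_\ell\times\PP(V_\pi\oplus1),\ B_\ell\times\PP(V_\pi)\big). \]
The variety $(X^n\times\PP(V_\pi\oplus1))/S_\pi$ compactifies $F_\pi$. Its boundary is the union of the images of $D_n\times\PP(V_\pi\oplus1)$ and $X^n\times\PP(V_\pi)$, which meet in the image of $D_n\times\PP(V_\pi)$. Since $S_\pi$ acts trivially on $B_\ell$, the proper case of (M2), applied to this closed cover of the boundary, identifies the summand with $\bM_{A_\pi}(B_\ell;F_\pi)$.
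\end{proof}

\begin{proposition}\label{prop:Key}
For $0\leq n\leq2r$, both $\bP_n$ and $\bS_n$ lie in $\Cc^n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\pi$ be a set partition with $\ell<n$ blocks, of which $s$ are singletons. Then $s<n$. Let $\pi'$ be the induced partition of the other $n-s$ elements. Its blocks have size at least two, so $\ell-s\leq(n-s)/2$, that is,
\[ s+2(n-\ell)\geq n. \]
We have $A_\pi=S_s\times A_{\pi'}$ and $F_\pi=U^s\times F_{\pi'}$. The complement of $B_\ell$ in $B_s\times B_{\ell-s}$ has codimension at least $r$. By Lemma \ref{lem:Twisted}(1) and (\ref{eqn:Prod}), there is a map
\[ \bM_{A_\pi}(B_\ell;F_\pi)\rightarrow\bP_s\otimes\bM_{A_{\pi'}}(B_{\ell-s};F_{\pi'}) \]
with cone in $\Cc^{2r}\subset\Cc^n$. By the inductive hypothesis and Lemma \ref{lem:Cluster}, its target lies in $\Cc^s\otimes\Cc^{2(n-\ell)}\subset\Cc^n$. So $\bM_{A_\pi}(B_\ell;F_\pi)\in\Cc^n$.

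By (\ref{eqn:Tower}) and Lemma \ref{lem:Graded}, the cone of $\bP_n\rightarrow\bS_n$ therefore lies in $\Cc^n$. In view of Lemma \ref{lem:Split} and (\ref{eqn:Steenrod}), Lemma \ref{lem:Approx} completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Sym}}
Fix $n\geq1$ and choose $r$ with $2r\geq n$. Part (1) follows from Proposition \ref{prop:Key} and (W1).

We prove (2) first for $X$. Write $\equiv$ for congruence modulo $W_{-2r}$. For any $m\geq0$, the smooth variety $\Xc_m$ has dimension $m(d+r)$ and is open in $\Sym^m(X\times\AA^r)$, with complement of codimension at least $r$. By \cite[Lemma 4.4]{Gottsche}, we have $[\Sym^m(X\times\AA^r)]=\LL^{mr}[\Sym^mX]$. So (M4) gives
\begin{equation}\label{eqn:Class}
[\bM(\Xc_m)^\vee]\equiv\LL^{-md}[\Sym^mX].
\end{equation}
Taking $X$ to be a point, we find $[\bM(B_m/S_m)^\vee]\equiv1$.

Next, stratify $X^m$ by the number $s$ of coordinates different from $x$. The stratum is induced from the $(S_s\times S_{m-s})$-variety $U^s$. By (\ref{eqn:Loc}),
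\[ [\bM(\Xc_m)]=\sum_{s=0}^m[\bM_{S_s\times S_{m-s}}(B_m;U^s)]. \]
By Lemma \ref{lem:Twisted}(1) and (\ref{eqn:Prod}), the motive in the $s$th term maps to $\bP_s\otimes\bM(B_{m-s}/S_{m-s})$ with cone in $\Cc^{2r}$. Dualizing, and using (\ref{eqn:Dual}) and (\ref{eqn:Class}), we obtain
\[ \LL^{-md}[\Sym^mX]\equiv\sum_{s=0}^m[\bP_s^\vee]. \]
Subtract the case $m=n-1$ from the case $m=n$. Since $[\bP_n^\vee]\in W_{-n}$ by Proposition~\ref{prop:Key}, this proves (2) for $X$. Equivalently, $(1-t)Z_X(\LL^{-d}t)$ is tempered.

For general $Y$, let $X$ be a smooth projective model of its component of dimension $d$. There are closed subvarieties $Y'\subset Y$ and $X'\subset X$ of dimension less than $d$ with isomorphic complements. Then $Z_Y=Z_XZ_{Y'}/Z_{X'}$. The series $Z_{Y'}(\LL^{-d}t)$ and $Z_{X'}(\LL^{-d}t)$ are tempered, since their $k$th coefficients lie in $W_{-2k}$. Thus $(1-t)Z_Y(\LL^{-d}t)$ is tempered, which is (2). \qed

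\section{Proofs of Theorems \ref{thm:Main} and \ref{thm:Irred} and Corollary \ref{cor:Gen}}\label{sec:Proofs}
In this section, we pass from symmetric powers to configuration spaces. Let $Y$ be as in Theorem \ref{thm:Main}.

\subsection{The generating series}
Consider the symmetric power series
\[ \Phi(t_1,t_2,\ldots)=\sum_I[\Conf^I(Y)]t^I. \]
The complete and monomial symmetric functions are dual bases. So, for a class function $f$ on $S_n$ with Frobenius characteristic $\mathrm{ch}(f)$, we have $[f]_n=\langle\mathrm{ch}(f),\Phi\rangle$.

Define integers $a_I$ by $1+t_1+t_2+\cdots=\prod_{I\neq0}(1-t^I)^{-a_I}$. We have $a_I=1$ if $|I|=1$ and $a_I=-1$ if $|I|=2$. The power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} gives
\begin{equation}\label{eqn:Phi}
\Phi=\prod_{I\neq0}Z_Y(t^I)^{a_I};
\end{equation}
see \cite[Example 3.3]{Howe}. Substituting the definition of the $M_k$ gives the identity of \cite[Lemma 2.8]{Howe} over $K\otimes\QQ$,
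\begin{equation}\label{eqn:PhiQ}
\Phi=\prod_{k\geq1}(1+p_k)^{M_k},\qquad p_k=\sum_it_i^k.
\end{equation}

\begin{lemma}\label{lem:Gamma}
The series $\Gamma=\Phi(\LL^{-d}t_1,\LL^{-d}t_2,\ldots)\prod_i(1-t_i)$ is tempered. Thus its expansion in Schur functions, $\Gamma=\sum_\mu\gamma_\mu s_\mu$, has $\gamma_\emptyset=1$ and $\gamma_\mu\in W_{-|\mu|}$.
\end{lemma}
\begin{proof}
We use (\ref{eqn:Phi}). The factors $(1-t_i)Z_Y(\LL^{-d}t_i)$ are tempered by Theorem \ref{thm:Sym}(2). If $|I|\geq2$, the coefficient of $t^{jI}$ in $Z_Y(\LL^{-d|I|}t^I)$ lies in $W_{-2dj(|I|-1)}\subset W_{-j|I|}$. So the remaining factors are tempered too.
\end{proof}

\subsection{Convergence and the limit law}

\begin{proof}[Proof of Theorem \ref{thm:Irred}]
For $n\geq|\nu|+\nu_1$, put $c_{\nu,n}=\LL^{-nd}[\chi_\nu]_n$. This is the coefficient of $s_{(n-|\nu|,\nu)}$ in $\Gamma\cdot\sum_jh_j$. By Pieri's rule,
\[ c_{\nu,n}=\sum_\mu\gamma_\mu,\quad\textrm{over all } \mu \textrm{ with }\ n-|\nu|\geq\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots. \]
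Let $c_\nu$ be the same sum without the condition $n-|\nu|\geq\mu_1$. It converges in $\Kh$ by Lemma \ref{lem:Gamma}. The unique smallest partition occurring in $c_{\nu,n}$ is $\nu$. The unique smallest one occurring in $c_\nu-c_{\nu,n}$ is
\[ \kappa=(n-|\nu|+1,\nu_2,\nu_3,\ldots),\qquad|\kappa|=n-\nu_1+1. \]

For $\nu=\emptyset$, we see that $c_{\emptyset,n}=\LL^{-nd}[\Conf^n(Y)]$ and $c_\emptyset$ lie in $1+W_{-1}$. They are therefore units of $\Kh$, and they are congruent modulo $W_{-n-1}$. So $\EE_n[\chi_\nu]=c_{\nu,n}/c_{\emptyset,n}$ converges to $c_\nu/c_\emptyset$. The bounds are trivial for $\nu=\emptyset$. For $\nu\neq\emptyset$ they follow from
\begin{equation}\label{eqn:Leading}
\begin{aligned}
\EE_n[\chi_\nu]&\equiv\gamma_\nu \pmod{W_{-|\nu|-1}},\\
\EE_\infty[\chi_\nu]-\EE_n[\chi_\nu]&\equiv\gamma_\kappa \pmod{W_{-|\kappa|-1}}.
\end{aligned}
\end{equation}

It remains to show that the bounds are attained. The virtual Poincar\'e polynomial $N\mapsto\sum_j(-q)^j\dim H^j(N,\QQ)$ extends to a ring map $\Kh\rightarrow\ZZ((q^{-1}))$ which sends $W_w$ into $q^w\ZZ[[q^{-1}]]$. Let $\overline\gamma_\mu$ be the coefficient of $q^{-|\mu|}$ in the image of $\gamma_\mu$. For a smooth projective curve $Y$ of genus $g$, the series $Z_Y(t)$ maps to $(1-qt)^{2g}/((1-t)(1-q^2t))$. So (\ref{eqn:Phi}) gives
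\[ \sum_\mu\overline\gamma_\mu s_\mu=\prod_i(1-t_i)^{2g}\prod_{i\leq j}(1-t_it_j). \]
The degree $k$ part of the right side is a polynomial in $g$ with leading term $(-2g)^kp_1^k/k!$. Every $s_\mu$ with $|\mu|=k$ occurs in $p_1^k$. Thus $\overline\gamma_\nu$ and $\overline\gamma_\kappa$ are non-zero for large $g$, and we conclude by (\ref{eqn:Leading}).
\end{proof}

Theorem \ref{thm:Main} could now be deduced from \cite[Theorem 5.2]{Howe}. We give the short computation, which follows \cite{Chen} and \cite[Appendix A]{Howe}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We have just seen that $[\Conf^n(Y)]$ is a unit. By (\ref{eqn:PhiQ}), for a character polynomial $p$,
\[ [p]_n=\sum_{m_1+2m_2+\cdots=n}p(m_1,m_2,\ldots)\prod_k\binom{M_k}{m_k}. \]
It suffices to treat the basis elements $p=\prod_k\binom{X_k}{l_k}$. For these, summing over $n$ gives
\begin{equation}\label{eqn:E}
\sum_n[p]_nt^n=E(t)\sum_n[\Conf^n(Y)]t^n,\qquad E(t)=\prod_k\binom{M_k}{l_k}\left(\frac{t^k}{1+t^k}\right)^{l_k}.
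\end{equation}
Writing $E(t)=\sum_jb_jt^j$, we get
\[ \EE_n[p]=\sum_{j\leq n}b_j\LL^{-dj}\,\frac{c_{\emptyset,n-j}}{c_{\emptyset,n}}. \]
The $b_j$ are integer multiples of one fixed element, so $b_j\LL^{-dj}\rightarrow0$. The fractions lie in $W_0$, and for fixed $j$ they tend to $1$. Hence $\EE_n[p]$ converges to
\[ E(\LL^{-d})=\prod_k\binom{M_k}{l_k}(1+\LL^{dk})^{-l_k}. \]
This is the coefficient of $\prod_kt_k^{l_k}$ in the asserted formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Gen}]
By the definition of $\Gamma$, the class $\LL^{-nd}[\Conf^{\tau\cdot*^{n-|\tau|}}(Y)]$ is the sum of the coefficients in $\Gamma$ of the monomials dividing $t_1^{l_1}\cdots t_m^{l_m}t_{m+1}^{n-|\tau|}$. These sums converge in $\Kh$ by Lemma \ref{lem:Gamma}, and hence so do the ratios.

A labeling of $\{1,\ldots,n\}$ is fixed by a permutation exactly when it is constant on cycles. So the permutation character of $S_n/(S_{l_1}\times\cdots\times S_{l_m}\times S_{n-|\tau|})$ is the coefficient of $t_1^{l_1}\cdots t_m^{l_m}$ in $\prod_k(1+t_1^k+\cdots+t_m^k)^{X_k}$. The formula now follows from Theorem \ref{thm:Main}.
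\end{proof}

\appendix

\section{Necessity of the hypotheses}\label{app:Sharp}
In this appendix, we verify the two assertions of Remark \ref{rmk:Limits}. In both cases convergence already fails for the mean of $X_1$. Note that $[X_1]_n=[\PConf^n(Y)/S_{n-1}]$.

Suppose first that $Y$ has $c\geq2$ irreducible components of maximal dimension $d\geq1$. Then $\Conf^n(Y)$ has $\binom{n+c-1}{c-1}$ components of dimension $nd$, and $\PConf^n(Y)/S_{n-1}$ has $c\binom{n+c-2}{c-1}$. The ratio of their virtual Poincar\'e polynomials in $\QQ((q^{-1}))$, which is the image of $\EE_n[X_1]$, has constant term $cn/(n+c-1)$. This is not eventually constant, so there is no limit.

Next we consider the dimension topology. Let $\psi$ be the motivic measure sending a smooth projective variety to $\sum_{a,b}(-1)^{a+b}h^{a,b}u^a$. Then $\psi(\LL)=u$, and $\psi(V)$ has degree at most $\dim V$. So $\psi$ extends to a continuous map $\motcomp\rightarrow\ZZ((u^{-1}))$. For a K3 surface $Y$, the formula for the Hodge numbers of symmetric powers \cite{Cheah} gives
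\[ \psi(Z_Y(t))=(1-t)^{-2}(1-ut)^{-20}(1-u^2t)^{-2}. \]
Recall that $\sum_n[\Conf^n(Y)]t^n=Z_Y(t)/Z_Y(t^2)$, and use (\ref{eqn:E}) with $E(t)=[Y]t/(1+t)$. Modulo $u^{-1}$, we find
\[ u^{-2n}\psi([\Conf^n(Y)])\equiv n+1,\qquad u^{-2n}\psi([X_1]_n)\equiv2n. \]
Thus the mean of $X_1$ in $\QQ((u^{-1}))$ has constant term $2n/(n+1)$, and has no limit. Clearing denominators does not help. The image under $\psi$ of
\[ \LL^{-2n-2}\Big((1+\LL^2)[X_1]_n-[Y][\Conf^n(Y)]\Big) \]
has constant term $-2$ for every $n$, so this expression does not tend to $0$ in $\motcomp$.

\end{document}
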